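# Exact Level Statistics of a Chaotic Quantum Dot with an Arbitrary Superconducting Contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic quantum dot with broken time-reversal symmetry is coupled to a superconductor by a fixed contact, with any number of channels and arbitrary Andreev reflection probabilities $r_m$. All $n$-level correlation functions near the chemical potential are obtained in closed form, for class $C$, for class $D$, and for the class $B$ that carries a Majorana zero mode. They are Pfaffians, and the contact enters only through the function $f(t)=\prod_m(1-r_m+r_mt^2)^{1/2}$. The determinantal correlations that Altland and Zirnbauer derived from a maximum-entropy ensemble are proved to hold if and only if the Andreev conductance $\sum_m r_m$ diverges. At finite conductance the mean density of levels determines every $r_m$. In class $C$, a contact with one or two channels changes the repulsion from zero energy from $\omega^2$ to $\omega$ or $\omega^2\ln(1/\omega)$. The solution maps the levels on a one-dimensional Fermi gas with a boundary, in which the contact generates a paired state.

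## I. Introduction

Dyson's three symmetry classes [1] account for spectra whose statistics is invariant under shifts of the energy. Altland and Zirnbauer [2] showed that contact with a superconductor produces four more, in which the chemical potential is a distinguished point. For the two classes without time-reversal symmetry, $C$ and $D$, they found all $n$-level correlation functions by a mapping on free fermions next to a wall. The classification has since been proved complete [3]. It has also been refined by topology: class $D$ has a companion, often called $B$, with one level pinned at zero energy [4,5].

The correlation functions of Ref. [2] rest on a maximum-entropy hypothesis, which gives the pairing matrix elements the same random distribution as the normal ones. In a real device the pairing field is not random, and it acts only at the contact. The authors of Ref. [2] listed two related questions among their open problems. One is the statistics at energies beyond the rate of Andreev reflection. The other is how to treat a pairing field of fixed magnitude.

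The closest answer is due to Frahm, Brouwer, Melsen and Beenakker [6]. They derived a nonlinear $\sigma$ model for a class-$C$ dot with a nonrandom contact, and argued that it reduces to that of Ref. [2] at strong coupling. They also computed the mean density at finite coupling, using an expansion that excludes contacts with a few transparent channels. Koziy and Skvortsov [7] obtained the same density for a tunnel contact, and observed that the levels can then no longer be free fermions. A semiclassical account of the strong-coupling limit was given in Ref. [8]. To our knowledge, the correlations between levels at finite coupling have not been found, nor has the density for a general contact.

Here we solve the problem for every $n$ and an arbitrary contact, in classes $C$, $D$ and $B$. The result is Eq. (9). It contains the correlation functions of Ref. [2] and the density of Refs. [6,7] as limiting cases. It also replaces the maximum-entropy hypothesis by a necessary and sufficient condition. The derivation does not use a $\sigma$ model, and all limits in it are controlled.

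Pfaffian correlations are familiar from crossovers driven by a Gaussian perturbation [9–11], and from sums over partitions with even rows or columns [12]. Fixed perturbations of finite rank that preserve the symmetry class were solved in Ref. [13]. Our perturbation is fixed and changes the class. We handle it by a character expansion, together with a theorem of Okounkov and Olshanski [14] on Jacobi polynomials in many variables.

Section II brings the contact to a normal form, and Sec. III defines the model. Section IV gives an exact expansion of the joint distribution of levels. The correlation functions are stated, derived and discussed in Sec. V, and we conclude in Sec. VI. Appendix A proves the asymptotic formulas used in the derivation. Appendix B transfers the result to Gaussian Hamiltonians.

## II. Symmetry Classification

Let the dot have $N$ orbitals, so that particle-hole space is $\mathbf C^N\oplus\mathbf C^N$, and put $\Sigma_k=\sigma_k\otimes\mathbf 1_N$. Motion without Andreev reflection is described by a matrix
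$$\mathcal U={\rm diag}(U,U^*),\qquad U\in{\rm U}(N).$$
These matrices form a group $K$.

The contact is a unitary matrix $\Omega$ that may mix particles and holes. Its *Andreev reflection eigenvalues* $r_1\ge\dots\ge r_N$ are the eigenvalues of $\Omega_{\rm ph}\Omega_{\rm ph}^\dagger$. We call $g_N=\sum_m r_m$ the Andreev conductance.

To write a normal form, we group the orbitals into $\nu$ cells of $d$ orbitals each and define
$$A(a)=\prod_{m=1}^{\nu}e^{a_mX_m},\qquad X_m=\begin{pmatrix}0&\tau\\-\tau^\dagger&0\end{pmatrix}\ \text{on cell }m, \tag{1}$$
with $\pi/2\ge a_1\ge\dots\ge a_\nu\ge0$. Cell $m$ contributes the eigenvalue $r=\sin^2a_m$ with multiplicity $d$.

### A. Symmetry Class $C$

If spin is conserved, we keep one spin sector. Then $\Omega=\Sigma_y\Omega^*\Sigma_y$, so $\Omega\in{\rm Sp}(2N)$. The Cartan decomposition gives $\Omega\in KA(a)K$, with $d=1$, $\nu=N$ and $\tau=1$.

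### B. Symmetry Classes $D$ and $B$

Without spin-rotation invariance we have $\Omega=\Sigma_x\Omega^*\Sigma_x$, which defines a group isomorphic to ${\rm O}(2N)$. For convenience we take $N=2\nu+1$ odd. Now $d=2$ and $\tau=i\sigma_y$, and the last orbital belongs to no cell. Let $\Omega_0$ be the reflection that exchanges particle and hole in this orbital.

By the Bloch–Messiah theorem [15], $\Omega\in KA(a)K$ if $\det\Omega=+1$, and $\Omega\in KA(a)\Omega_0K$ if $\det\Omega=-1$. The second case describes a topological superconductor whose Majorana mode has spread into the dot [5].

Table 1 summarizes the three cases. Its last column defines functions that are used throughout.

| Class | $\Omega$ lies in | $d$ | $r$ of the last orbital | $u_t(\omega)$ |
|---|---|---|---|---|
| $C$ | ${\rm Sp}(2N)$ | 1 | – | $\sqrt2\sin\pi t\omega$ |
| $D$ | ${\rm O}(2N)$, $\det=+1$ | 2 | 0 | $\sqrt2\cos\pi t\omega$ |
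| $B$ | ${\rm O}(2N)$, $\det=-1$ | 2 | 1 | $\sqrt2\sin\pi t\omega$ |

*Table 1*

## III. Dynamical Input

We use the stroboscopic description of an Andreev billiard [16]. One time step is
$$F=\mathcal U\,\Omega, \tag{2}$$
where $U$ is uniformly distributed on ${\rm U}(N)$ and *$\Omega$ is not random*. By invariance of the Haar measure, we may assume that $\Omega$ is in normal form. No assumption on the Andreev phase shifts is needed.

The eigenvalues of $F$ come in pairs $e^{\pm i\theta_j}$ with $0\le\theta_j\le\pi$. We measure levels in units of the mean spacing, $\omega_j=N\theta_j/\pi$. In class $B$ there are $N-1$ pairs and two pinned eigenvalues $\pm1$, which we do not count. The $n$-level correlation function $R_n$ is the density of ordered $n$-tuples of distinct levels.

The contact may depend on $N$. We require only that it leave part of the dot free: *for each fixed $k$, the $k$th smallest $r_m$ tends to zero as $N\to\infty$.* This is automatic if $g_N/N\to0$. We distinguish two regimes.

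*Finite coupling.* Every $r_m$ has a limit, again denoted by $r_m$, and $g_N\to g<\infty$. The remainder $\gamma=g-\sum_mr_m\ge0$ is the conductance carried by channels that become infinitely weak. We define
$$f(t)=e^{\gamma(t^2-1)/2}\prod_m\left(1-r_m+r_mt^2\right)^{1/2}. \tag{3}$$

*Strong coupling.* Here $g_N\to\infty$.

Every sequence of contacts has a subsequence of one of these two types.

One may instead start from the Hamiltonian
$$\mathcal H=\begin{pmatrix}h&\Delta\\ \Delta^\dagger&-h^{\rm T}\end{pmatrix}. \tag{4}$$
Here $h$ is drawn from the Gaussian Unitary Ensemble (GUE) with $\langle|h_{ij}|^2\rangle=1/N$. The matrix $\Delta$ is fixed and supported on the first $M$ orbitals. It is symmetric in class $C$ and antisymmetric in class $D$. Appendix B shows that, as $N\to\infty$, the scaled levels $\omega=2NE/\pi$ of (4) have the same correlations as those of (2), with
$$r_m=\frac{4\Delta_m^2}{(1+\Delta_m^2)^2},\qquad\gamma=0,$$
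where the $\Delta_m$ are the singular values of $\Delta$. In class $C$ this is the model of Ref. [6], where a mode with tunnel probability $\Gamma_m$ has $r_m=\Gamma_m^2/(2-\Gamma_m)^2$.

## IV. Random-Matrix Ensembles

As in Ref. [2], we regard the levels as the positions of fermions on the interval $[0,N]$. The orthonormal modes are $\xi_\ell=N^{-1/2}u_{\ell/N}$ for $\ell\ge1$. Class $D$ has the additional mode $\xi_0=N^{-1/2}$.

A partition $\lambda$ labels the Slater determinant $|\lambda\rangle$ whose occupied modes are
$$\ell_i=\lambda_i+N-i+1\quad(C),\qquad\ell_i=\lambda_i+N-i\quad(D,\ B),$$
with $i\le N$ for $C$ and $D$, and $i\le N-1$ for $B$. Creation operators are always arranged in order of increasing $\ell$. The empty partition gives the Fermi sea $|0\rangle$. Relative to it, $|\lambda\rangle$ has some number $s$ of particles $p_i$ and equally many holes $h_i$. From here on, these two words refer to the auxiliary gas.

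By Weyl's formulas [17], the ratio of the wavefunctions of $|\lambda\rangle$ and $|0\rangle$ is the irreducible character $\chi_\lambda(F)$. (In class $D$ with $\lambda_N>0$ it is a combination of two characters, with last entries $\pm\lambda_N$.) Any even symmetric trigonometric polynomial $\Theta$ in the $\theta_j$ therefore has the finite expansion
$$\Theta=\sum_\lambda\langle\lambda|\Theta|0\rangle\,\chi_\lambda(F).$$

Averaging over $\mathcal U$ projects each representation on its $K$-invariant vectors. There is at most one such unit vector $v$, up to a phase. It exists precisely when [18]
$$\lambda=(2\mu_1,\dots,2\mu_\nu)\quad(C),\qquad\lambda=(\mu_1,\mu_1,\dots,\mu_\nu,\mu_\nu,0)\quad(D,\ B)$$
for some partition $\mu$. We call these $\lambda$ *admissible*. Among the modes $\ell\ge1$, admissibility means that the empty modes (class $C$), or the occupied modes (classes $D$ and $B$), can be grouped into pairs of neighbors. In class $D$ the mode $\ell=0$ stays filled.

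We arrive at the exact formula
$$\langle\Theta\rangle=\sum_{\lambda\ {\rm admissible}}\varphi_\lambda(\Omega)\,\langle\lambda|\Theta|0\rangle,\qquad\varphi_\lambda(\Omega)=(v,\Omega v). \tag{5}$$
The spherical function $\varphi_\lambda$ is real and obeys $|\varphi_\lambda|\le1$. The term $\lambda=0$ is the free Fermi gas of Ref. [2]. All information about the contact lies in the other terms.

Their large-$N$ behavior is derived in Appendix A. Let $\lambda$ be admissible with $s$ fixed, and suppose that $h_i/N\to x_i\le1$ and $p_i/N\to y_i\ge1$. Then
$$\varphi_\lambda(\Omega)\to\prod_{i=1}^s\frac{f(x_i)}{f(y_i)}\qquad\text{at finite coupling}, \tag{6}$$
$$\varphi_\lambda(\Omega)\to0\qquad\text{at strong coupling, unless all }x_i=y_i=1. \tag{7}$$

## V. Spectral Statistics

### A. Exact Results

Let
$$\Psi(\omega,\omega')=\int_0^1u_t(\omega)u_t(\omega')\,dt$$
be the free-fermion kernel, and write $(u\wedge u')(\omega,\omega')=u(\omega)u'(\omega')-u'(\omega)u(\omega')$. For class $C$ we define
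$$\begin{aligned}
S(\omega,\omega')&=\Psi(\omega,\omega')+\tfrac12u_1(\omega')\int_1^\infty\frac{u_t(\omega)}{f(t)}\,dt,\\
P&=\tfrac14\iint_{1<t<t'}\frac{u_t\wedge u_{t'}}{f(t)f(t')}\,dt\,dt',\\
Q&=\int_0^1f(t)^2\,u_t\wedge\partial_tu_t\,dt.
\end{aligned}\tag{8a}$$
For classes $D$ and $B$ we define
$$\begin{aligned}
S(\omega,\omega')&=\Psi(\omega,\omega')-\tfrac12u_1(\omega)\int_0^1f(t)\,u_t(\omega')\,dt,\\
P&=\int_1^\infty\frac{u_t\wedge\partial_tu_t}{f(t)^2}\,dt,\\
Q&=\tfrac14\iint_{0<t<t'<1}f(t)f(t')\,u_t\wedge u_{t'}\,dt\,dt'.
\end{aligned}\tag{8b}$$
Integrals extending to infinity are limits of integrals cut off at $\Lambda$. They converge to ordinary functions for $g>0$, and are read as distributions for $g=0$.

Our main result is the following. *At finite coupling, for every $n$,*
$$R_n(\omega_1,\dots,\omega_n)\ \to\ {\rm Pf}\begin{bmatrix}P(\omega_i,\omega_j)&S(\omega_i,\omega_j)\\-S(\omega_j,\omega_i)&-Q(\omega_i,\omega_j)\end{bmatrix}_{i,j=1}^n \tag{9}$$
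*as $N\to\infty$. At strong coupling,*
$$R_n(\omega_1,\dots,\omega_n)\ \to\ {\rm Det}\,[\Psi(\omega_i,\omega_j)]_{i,j=1}^n. \tag{10}$$
*Both limits hold after integration against any continuous function of compact support. Conversely, if (10) holds for $n=1$, then $g_N\to\infty$.*

In an obvious notation, (9) gives $R_1=S_{11}$ and
$$R_2=S_{11}S_{22}-S_{12}S_{21}+P_{12}Q_{12}.$$
For $C$ and $D$, the right side of (10) is the result of Ref. [2].

As a check, take $f\equiv1$. The integrals are then elementary. In both classes $C$ and $D$ they give $R_1=1$ and
$$R_2=1-\frac{1-\cos\pi(\omega-\omega')}{\pi^2(\omega-\omega')^2}-\frac{1-\cos\pi(\omega+\omega')}{\pi^2(\omega+\omega')^2}.$$
This is a GUE spectrum of density $1/2$ folded at zero, as it must be for an isolated dot.

### B. Derivation from a Paired Fermi Gas

*Test functions.* Let $\eta_1,\dots,\eta_n$ be even Schwartz functions whose Fourier components $e^{i\pi t\omega}$ have $|t|\le b$. Summing the translates of $\eta_i$ by multiples of $2N$ gives a trigonometric polynomial $\tilde\eta_i$ of degree at most $bN$ in $\theta$. We apply (5) to
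$$\Theta=\sum_{j_1,\dots,j_n\ {\rm distinct}}\ \prod_i\tilde\eta_i(\omega_{j_i}).$$
With the field operator $\psi=\sum_\ell\xi_\ell c_\ell$, this is
$$\Theta=\int_{[0,N]^n}\psi^\dagger(\omega_1)\cdots\psi^\dagger(\omega_n)\psi(\omega_n)\cdots\psi(\omega_1)\prod_i\tilde\eta_i(\omega_i)\,d\omega_i .$$

*Absolute convergence.* By Wick's theorem, the matrix element of the operator product between $\langle\lambda|$ and $|0\rangle$ is the determinant of order $n+s$
$$\pm{\rm Det}\begin{pmatrix}\Psi_N(\omega_i,\omega_j)&\xi_{p_k}(\omega_i)\\ \xi_{h_l}(\omega_j)&0\end{pmatrix}. \tag{11}$$
Here $\Psi_N(\omega,\omega')$ is the sum of $\xi_\ell(\omega)\xi_\ell(\omega')$ over the Fermi sea, so $|\Psi_N|\le2$.

The determinant vanishes for $s>n$. Its integral also vanishes if some $p_k>(1+b)N$. The reason is that in every term $\xi_{p_k}(\omega_i)$ is multiplied by $\tilde\eta_i$ and by exactly one mode of the Fermi sea in the same variable.

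Now let $\lambda$ be admissible. In class $C$ its holes form $\lfloor s/2\rfloor$ neighboring pairs, with one more hole at $\ell=N$ if $s$ is odd. In classes $D$ and $B$ the same is true of its particles. Hence $O(N^{s+\lfloor s/2\rfloor})$ partitions contribute for each $s$.

Each bordering row or column of (11) is $O(N^{-1/2})$. For each neighboring pair we subtract one row or column from the other. This gains a factor $1/N$, since $|\xi_{\ell+1}-\xi_\ell|\le\sqrt2\,\pi\omega N^{-3/2}$. The powers of $\omega$ are absorbed by the test functions. Thus
$$\langle\lambda|\Theta|0\rangle=O\!\left(N^{-s-\lfloor s/2\rfloor}\right),\qquad\sum_{\lambda\ {\rm admissible}}|\langle\lambda|\Theta|0\rangle|=O(1). \tag{12}$$

*Strong coupling.* Fix $\delta>0$. The terms with $s\ge1$ whose particles and holes all lie within $\delta N$ of $N$ contribute $O(\delta)+O(1/N)$. On the remaining terms with $s\ge1$, the convergence (7) is uniform. Indeed, a sequence violating uniformity would have a subsequence with fixed $s$ and convergent positions, contradicting (7). By (12), only $\lambda=0$ survives, and this gives (10).

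*Finite coupling.* The same compactness argument makes (6) uniform. By (12) we may therefore replace $\varphi_\lambda$ in (5), with an error $o(1)$, by
$$w_\lambda=\prod_{i}\frac{f_{h_i}}{f_{p_i}},\qquad f_\ell=f(\ell/N).$$

Discard all modes above $L=\Lambda N+O(1)$, where $\Lambda>1+b$ and $L-N$ is even. This changes none of the contributing terms. Consider the bra
$$\langle f|\propto\langle{\rm full}|\exp\sum_{\ell=1}^{L-1}f_\ell f_{\ell+1}\,c_\ell^\dagger c_{\ell+1}^\dagger\quad(C),$$
$$\langle f|\propto\langle{\rm vac}|\exp\sum_{\ell=1}^{L-1}\frac{c_{\ell+1}c_\ell}{f_\ell f_{\ell+1}}\quad(D,\ B),$$
normalized by $\langle f|0\rangle=1$. In class $D$ the mode $\ell=0$ is understood to be filled in $\langle{\rm vac}|$.

The pair operators commute, and each admissible configuration can be divided into neighboring pairs in exactly one way. Therefore $\langle f|\lambda\rangle$ equals $w_\lambda$ for admissible $\lambda$ and vanishes otherwise. It follows that
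$$\langle\Theta\rangle=\langle f|\Theta|0\rangle+o(1).$$

Both $\langle f|$ and $|0\rangle$ are Gaussian states. By the generalized Wick theorem [19], the matrix element of the operator product is the Pfaffian of the contractions $\langle\cdots\rangle_f=\langle f|\cdots|0\rangle$.

These contractions are read off from the pairing rule. The modes of the Fermi sea have $\langle c_h^\dagger c_h\rangle_f=1$. In class $C$ the other nonzero contractions are, up to antisymmetry,
$$\begin{aligned}
\langle c_p^\dagger c_N\rangle_f&=1/f_p&&(p-N\text{ even}),\\
\langle c_p^\dagger c_{p'}^\dagger\rangle_f&=1/(f_pf_{p'})&&(p<p',\ p-N\text{ odd},\ p'-N\text{ even}),\\
\langle c_{h+1}c_h\rangle_f&=f_hf_{h+1}.
\end{aligned}$$
In classes $D$ and $B$ they are
$$\begin{aligned}
\langle c_N^\dagger c_h\rangle_f&=-f_h&&(h\text{ odd}),\\
\langle c_p^\dagger c_{p+1}^\dagger\rangle_f&=1/(f_pf_{p+1}),\\
\langle c_{h'}c_h\rangle_f&=f_hf_{h'}&&(h<h',\ h\text{ odd},\ h'\text{ even}).
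\end{aligned}$$
The minus sign comes from moving a fermion past the $N-1-h$ occupied modes above $h$.

Multiplying by the mode functions and summing produces Riemann sums, in which each parity restriction gives a factor $1/2$. For class $C$ we obtain
$$\langle\psi^\dagger(\omega)\psi(\omega')\rangle_f\to S,\qquad N^{-1}\langle\psi^\dagger(\omega)\psi^\dagger(\omega')\rangle_f\to P,\qquad N\langle\psi(\omega')\psi(\omega)\rangle_f\to Q,$$
with the integrals (8a) cut off at $\Lambda$. For $D$ and $B$ we obtain (8b), with the factors $N^{-1}$ and $N$ interchanged. These factors cancel, because each term of the Pfaffian contains $P$ and $Q$ equally often. The rescaled sums are bounded by a polynomial in $\omega$ and $\omega'$, uniformly in $N$. Dominated convergence then gives (9) with the cutoff.

*Removal of the cutoff.* The integral against the test functions is the same for all $\Lambda>1+b$. For $g>0$, the function $f$ is increasing and $f(t)\ge ct$ for $t\ge1$, with some $c>0$. Hence $P$ in (8b) converges absolutely. In (8a), the second mean value theorem gives
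$$\left|\int_t^\Lambda\frac{u_{t'}(\omega)}{f(t')}\,dt'\right|\le{\rm const}\cdot\min\{1,1/(t\omega)\}.$$
(For $t\omega<1$, split the integral at $t'=1/\omega$.) So $S$ is bounded, and $|P|\le{\rm const}\,(1+|\ln\omega|+|\ln\omega'|)$, uniformly in $\Lambda$. We may thus let $\Lambda\to\infty$ under the integral.

*General test functions.* Choose a strictly positive $\eta$ of the type used above. The functions $\eta(\omega)\cos k\omega$ are again of this type. Extend $R_n$ evenly and periodically. We have shown that the Fourier transforms of the positive measures $R_n\prod_i\eta(\omega_i)$ converge. By Lévy's continuity theorem the measures converge weakly. This proves (9) and (10) in the sense stated. The converse is proved in the next subsection.

### C. The One-Point Function

Setting $n=1$ in (9) gives the mean density of levels:
$$\begin{aligned}
C:\quad\rho(\omega)&=1-\frac{\sin2\pi\omega}{2\pi\omega}+\sin\pi\omega\int_1^\infty\frac{\sin\pi t\omega}{f(t)}\,dt,\\
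D:\quad\rho(\omega)&=1+\frac{\sin2\pi\omega}{2\pi\omega}-\cos\pi\omega\int_0^1f(t)\cos\pi t\omega\,dt,\\
B:\quad\rho(\omega)&=1-\frac{\sin2\pi\omega}{2\pi\omega}-\sin\pi\omega\int_0^1f(t)\sin\pi t\omega\,dt.
\end{aligned}\tag{13}$$

The first two terms in each line make up $\Psi(\omega,\omega)$. The last contains the Fourier transform of a nonzero function, so it cannot vanish identically. If $g_N$ does not diverge, some subsequence has finite coupling, and along it (10) fails for $n=1$. This proves the converse.

Fourier inversion also recovers $f$ on an interval. Since $f^2$ is an entire function of $t^2$ with zeros at $t^2=1-1/r_m$, *the mean density determines all the $r_m$ and $\gamma$*.

The approach to strong coupling can be bounded uniformly in the energy. Bernoulli's inequality gives $f(t)\ge t^g$ for $t\ge1$. The inequality $1+x\le e^x$ gives $f(t)\le e^{-g(1-t)/2}$ for $t\le1$. Hence
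$$|\rho(\omega)-\Psi(\omega,\omega)|\le\frac1{g-1}\quad(C,\ g>1),\qquad|\rho(\omega)-\Psi(\omega,\omega)|\le\frac2g\quad(D,\ B).$$

When all channels are weak, $f=e^{g(t^2-1)/2}$. An integration by parts then turns the first line of (13) into
$$\rho(\omega)=1-\frac{\sin\pi\omega}{\pi\omega}\int_0^\infty e^{-z}\cos\!\left(\pi\omega\sqrt{1+2z/g}\right)dz .$$
This is Eq. (19) of Ref. [6], whose $g_{\rm A}$ equals $2g$.

Contacts with few channels behave differently. If there are exactly $M$ channels, $f$ grows like $\sqrt{r_1\cdots r_M}\,t^M$. For class $C$ and $\omega\to0$, Eq. (13) then gives
$$\rho(\omega)\simeq\begin{cases}\dfrac{\pi^2\omega}{2\sqrt{r_1}},&M=1,\\[2mm]
\dfrac{\pi^2\omega^2\ln(1/\omega)}{\sqrt{r_1r_2}},&M=2,\\[2mm]
\pi^2\omega^2\left(\dfrac23+\displaystyle\int_1^\infty\frac{t\,dt}{f(t)}\right),&M\ge3.\end{cases}$$
The quadratic repulsion usually associated with class $C$ thus requires at least three channels.

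In class $D$ the peak at zero energy has height $\rho(0)=2-\int_0^1f\,dt$. In class $B$, a contact consisting of the Majorana channel alone has $f=t$, which gives $\rho(\omega)=1-\sin^2(\pi\omega)/(\pi\omega)^2$.

### D. Correlations Far from the Chemical Potential

Let $\omega,\omega'\to\infty$ with $e=\omega-\omega'$ and $g>0$ fixed. Then $S\to\sin(\pi e)/\pi e$.

In the double integrals of (8), we integrate once by parts and discard the remainder by the Riemann–Lebesgue lemma. In class $B$ there is no boundary term at $t=0$, because $f(0)=0$. In class $C$ we find
$$Q\simeq2\pi\omega\int_0^1f^2\sin\pi te\,dt,\qquad P\simeq\frac1{2\pi\omega}\int_1^\infty f^{-2}\sin\pi te\,dt.$$
In classes $D$ and $B$ the two prefactors are interchanged. In all three classes, therefore,
$$R_2\to1-\frac{\sin^2\pi e}{(\pi e)^2}+\int_0^1f(t)^2\sin\pi te\,dt\int_1^\infty\frac{\sin\pi t'e}{f(t')^2}\,dt' .$$

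At finite conductance the statistics at high energy is thus not that of the GUE. It still depends on every $r_m$. For Gaussian $f$, the formula has the form known for two weakly coupled unitary ensembles [20].

## VI. Conclusions

We have found the complete level statistics of a chaotic dot with broken time-reversal symmetry and a fixed superconducting contact. The Fermi gas of Ref. [2] survives at finite coupling, but one of its two ground states is replaced by a paired state. This turns determinants into Pfaffians. The pairing amplitudes are given by the function $f$, which is equivalent to the set of Andreev reflection eigenvalues. The maximum-entropy statistics emerges exactly when the Andreev conductance diverges.

Several problems remain.

(i) We have not treated classes $C$I and $D$III. With time-reversal symmetry, the expansion is in Jacobi polynomials that are not Slater determinants.

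(ii) For the Hamiltonian (4), the number of channels was held fixed as $N\to\infty$. Contacts that grow with $N$, and class $B$, were treated only for the map (2).

(iii) Partial breaking of spin-rotation invariance, and contacts that depend on energy on the scale of the level spacing, lie outside our model.

Finally, the parameters $(r_m,\gamma)$ have the same structure as those that label the spherical functions of infinite-dimensional symmetric spaces [14]. Here they label all possible limits of the level statistics at finite coupling. The ensembles of Ref. [2] supply the single remaining limit, the point at infinity.

## Appendix A: Asymptotics of the Spherical Functions

We prove (6) and (7), writing $\varphi$ for $\varphi_\lambda$.

### 1. Finitely many channels

The function $\varphi(A(a))$ is the $BC_\nu$ Jacobi polynomial with index $\mu$, normalized to one at $a=0$ (see Secs. 1 and 6 of Ref. [14]). In the variables $z_m=\cos2a_m$, the weight of orthogonality is
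$$\prod_{i<j}|z_i-z_j|^{2\vartheta}\prod_i(1-z_i)^{2d-2},\qquad\vartheta=d^2/2 .$$

We use the following case of Theorem 1.4 of Ref. [14]. Suppose that the row and column lengths of $\mu$ satisfy $\mu_i/\nu\to\alpha_i$ and $\mu_i'/\nu\to\beta_i$, and that $|\mu|/\nu\to\sum_i(\alpha_i+\beta_i)<\infty$. Then for every fixed $k$,
$$\varphi\big(A(a_1,\dots,a_k,0,\dots,0)\big)\to\prod_{m=1}^k\Phi(a_m), \tag{A1}$$
where
$$\Phi(a)=\prod_i\frac{1-\beta_i(2-\beta_i)\sin^2a}{\left[1+(\alpha_i/\vartheta)(2+\alpha_i/\vartheta)\sin^2a\right]^{\vartheta}} .$$
The convergence is uniform, and the Taylor coefficients at $a=0$ converge as well.

The hypotheses hold for our partitions, because $s$ is fixed. A long row of $\mu$ corresponds to $d$ particles at $y=1+\alpha/\vartheta$. A long column corresponds to $2/d$ holes at $x=1-\beta$. Therefore
$$\Phi(a)=\prod_{i=1}^s\left[\frac{1+(x_i^2-1)\sin^2a}{1+(y_i^2-1)\sin^2a}\right]^{d/2}. \tag{A2}$$
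Its expansion is $\Phi=1-\kappa a^2+\dots$, with $\kappa=\frac d2\sum_i(y_i^2-x_i^2)$.

### 2. The Majorana channel

The group $K$ acts transitively on the unit sphere of $\mathbf R^{2N}$. Hence $\varphi$ takes the same value on all reflections. By Schur's lemma, this value is $\chi_\lambda(\Omega_0)/\chi_\lambda(1)$.

The numerator is the dimension of the representation $\lambda$ of ${\rm Sp}(2N-2)$, and the denominator is that for ${\rm SO}(2N)$. In Weyl's dimension formulas the factors $\ell_i^2-\ell_j^2$ with $i,j<N$ cancel. What remains is $\prod_i\ell_i$ in the numerator and $\prod_i\ell_i^2$ in the denominator, each divided by its value for the Fermi sea. Thus
$$\varphi(\Omega_0)=\prod_i\frac{h_i}{p_i}\to\prod_i\frac{x_i}{y_i}. \tag{A3}$$

### 3. Factorization

Let $Z$ be either $\Omega_0$ or the product of the first $k$ factors in (1). Let $A'$ be the product of the factors of (1) not contained in $Z$. We claim that
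$$\varphi(ZA')-\varphi(Z)\varphi(A')\to0. \tag{A4}$$
The argument is a finite-$N$ version of the multiplicativity of spherical functions in infinite rank, due to Olshanski (see Ref. [14]).

Fix an integer $J$, and put $k=1$ if $Z=\Omega_0$. By the assumption of Sec. III, the $Jk$ smallest angles in $A'$ tend to zero. Setting them equal to zero gives a matrix $A''$. By (A1),
$$\|A'v-A''v\|^2=2-2\varphi(A'^{-1}A'')\to0,$$
so it suffices to prove (A4) for $A''$.

Place copies $Z_1,\dots,Z_J$ of $Z$ on disjoint groups of the freed cells. Each copy is conjugate to $Z$ by a permutation in $K$ that commutes with $A''$. Hence, with $\bar v=J^{-1}\sum_jZ_j^{-1}v$,
$$\varphi(ZA'')=(\bar v,A''v),$$
$$\|\bar v-\varphi(Z)v\|^2=\frac1J+\Big(1-\frac1J\Big)\varphi(Z_1Z_2^{-1})-\varphi(Z)^2 .$$

Now $\varphi(Z_1Z_2^{-1})-\varphi(Z)^2\to0$. For a product of rotations this is (A1). For $Z=\Omega_0$, the matrix $Z_1Z_2^{-1}$ is equivalent to a single cell with $a=\pi/2$, and the statement follows from (A1)–(A3).

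The left side of (A4) is therefore at most $J^{-1/2}+o(1)$ in modulus. Since $J$ is arbitrary, (A4) follows.

### 4. Weak channels

The generators $X_m$ commute. Their joint spectral measure in the state $v$ defines real random variables $Y_m$ such that $\varphi(A(a))=\mathbf E\exp(2i\sum_ma_mY_m)$. Conjugation by $K$ can permute the cells and reverse the sign of any $a_m$. The law of $Y$ has the same symmetries, so
$$\varphi(A(a))=\mathbf E\prod_m\cos2a_mY_m . \tag{A5}$$
By (A1), all moments of $(Y_1,Y_2)$ converge to those of two independent variables, and $2\,\mathbf EY_1^2\to\kappa$.

Let $I$ be a set of cells for which $W=\sum_Ia_m^2$ is bounded, and let $\delta=\max_Ia_m^2$. The inequality $|\cos x-e^{-x^2/2}|\le x^4/8$ gives
$$\mathbf E\,\Big|\prod_I\cos2a_mY_m-e^{-2\sum_Ia_m^2Y_m^2}\Big|=O(\delta W).$$
The variance of $\sum_Ia_m^2Y_m^2$ is $O(\delta W)+o(1)$, because the covariance of $Y_1^2$ and $Y_2^2$ tends to zero. Therefore
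$$\mathbf E\,\Big|\prod_I\cos2a_mY_m-e^{-\kappa W}\Big|\le O\big(\delta W+\sqrt{\delta W}\big)+o(1). \tag{A6}$$

### 5. Finite coupling

Take $I=\{m>k\}$. Then $\delta=O(1/k)$. If we let $N\to\infty$ first and $k\to\infty$ afterwards, $W$ tends to $\gamma/d$. Equations (A1), (A5) and (A6) give
$$\varphi(A(a))\to e^{-\kappa\gamma/d}\prod_m\Phi(a_m),$$
where the $a_m$ on the right are the limiting angles.

By (A2) and (3), this is (6) for classes $C$ and $D$. In class $B$, Eqs. (A3) and (A4) supply the remaining factor $\prod_ix_i/y_i$, which is the contribution of the unpaired eigenvalue $r=1$.

### 6. Strong coupling

By (A4) and $|\varphi(\Omega_0)|\le1$, it is enough to treat $\Omega=A(a)$. We may pass to a subsequence on which every $a_m$ converges. Since not all $x_i$ and $y_i$ equal one, we have $\kappa>0$, and $0\le\Phi(a)\le1-c\sin^2a$ for some $c>0$.

Suppose first that the limiting angles satisfy $\sum_m\sin^2a_m=\infty$. Then (A4) and (A1) give
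$$\limsup|\varphi|\le\prod_{m\le k}\Phi(a_m),$$
which tends to zero as $k\to\infty$.

Otherwise the limiting angles tend to zero as $m\to\infty$, while $g_N$ diverges. For any $k$ and $W_0$, and all large $N$, we can then choose a set $I$ of cells with $m>k$ and $W_0\le W\le W_0+3$. Bound the other cosines in (A5) by one, apply (A6), and let $k\to\infty$. This gives $\limsup|\varphi|\le e^{-\kappa W_0}$. As $W_0$ is arbitrary, (7) follows.

## Appendix B: Gaussian Hamiltonians

Let $X$ be the off-diagonal part of (4). We compare (4) with the map (2) for
$$\Omega=(1+iX)(1-iX)^{-1}.$$
Its particle-hole block is $2i\Delta(1+\Delta^\dagger\Delta)^{-1}$, which gives the values of $r_m$ stated in Sec. III. The comparison uses limits of random Herglotz functions, in the spirit of Ref. [21].

Write the eigenvalues of $h$ as $\pi\varepsilon_j/2N$ and the eigenphases of $U$ as $\pi\varepsilon_j/N$. In either model, let $\mathbf w_j$ be $\sqrt N$ times the first $M$ components of the $j$th eigenvector. For nonreal $\zeta$ define
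$$q(\varepsilon)=\frac1{\varepsilon-\zeta}\quad\text{for (4)},\qquad q(\varepsilon)=\frac\pi{2N}\cot\frac{\pi(\varepsilon-\zeta)}{2N}\quad\text{for (2)},$$
and
$$m_0(\zeta)=\sum_jq(\varepsilon_j),\qquad T(\zeta)=\frac2\pi\sum_jq(\varepsilon_j)\,\mathbf w_j\mathbf w_j^\dagger .$$

Put $\hat T(\zeta)={\rm diag}\big(T(\zeta),-T(-\zeta)^{\rm T}\big)$, and restrict $X$ to the $M$ contact orbitals. In both models the characteristic polynomial is that of the isolated dot multiplied by $\det(1+\hat TX)$, up to a constant. The sum of $q$ over all $2N$ levels is therefore
$$m(\zeta)=m_0(\zeta)-m_0(-\zeta)-\partial_\zeta\ln\det\big(1+\hat T(\zeta)X\big). \tag{B1}$$

The two models share the following standard properties [22].

- The $\varepsilon_j$ form a determinantal process with a Hermitian kernel, which converges to the sine process of density $1/2$.
- Their mean density is even and bounded uniformly in $N$.
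- The eigenvectors are Haar distributed and independent of the $\varepsilon_j$. Any finite number of the $\mathbf w_j$ thus converge to independent standard complex Gaussian vectors.

It follows that the sums defining $m_0$ and $T$, restricted to $|\varepsilon_j|\le L$, have the same joint limit in law in both models.

The remainders have mean $O(1/L)$, because $q(\varepsilon)+q(-\varepsilon)=O(\varepsilon^{-2})$. Their variance is also $O(1/L)$, for two reasons. First, the variance of a linear statistic $\sum q(\varepsilon_j)$ of such a process is at most the mean of $\sum|q(\varepsilon_j)|^2$. Second, the covariances of the entries of $\mathbf w_j\mathbf w_j^\dagger$ and $\mathbf w_k\mathbf w_k^\dagger$ are $O(\delta_{jk}+1/N)$, so the same bound holds for the fluctuations due to the eigenvectors.

Hence $(m_0,T)$ has the same limit in law in both models, jointly at any finite set of nonreal points. For Herglotz functions this implies locally uniform convergence in law.

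In the limit, ${\rm Im}\,\hat T$ is almost surely positive definite for ${\rm Im}\,\zeta>0$. If $(1+\hat TX)y=0$, then $(Xy)^\dagger\,{\rm Im}\,\hat T\,(Xy)=0$, which forces $Xy=0$ and hence $y=0$. The determinant in (B1) therefore does not vanish, and $m$ has the same limit in both models. By Stieltjes inversion, so has the process of levels.

Finally, the perturbation has rank at most $2M$. The number of levels in an interval thus differs from that of the isolated dot by at most $2M$. All its moments are bounded uniformly in $N$, so the correlation functions converge along with the process. Equation (9) therefore holds for the Hamiltonian (4).
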